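\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the moderate deviations\\ for the range of planar random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R_n$ be the range of a symmetric random walk in $\Z^2$ with finite
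variance. We give a short, self-contained proof of the moderate deviation
theorems of Bass, Chen and Rosen for $R_n-\E R_n$ and $\E R_n-R_n$. In the
second theorem, their condition $b_n=o((\log n)^{1/5})$ is relaxed to
$b_n=o(\log n)$.
\end{abstract}

\section{Introduction}

Let $S_n=X_1+\dots+X_n$ be a random walk in $\Z^2$ whose steps are symmetric,
have finite covariance matrix $\Gamma$, and generate the group $\Z^2$. For a
set $I$ of times put $S(I)=\{S_k:k\in I\}$, and let
\[
R_n=\#S(0,n],\qquad \HH(n)=\sum_{k=0}^n\P(S_k=0),\qquad a_n=\frac{n}{\HH(n)^2}.
\]
A bar denotes centering: $\ol Y=Y-\E Y$. Bass, Chen and Rosen \cite{BCR}
proved two main theorems, one for each tail of $\ol R_n$. We prove both.

The first, \cite[Theorem 1.1]{BCR}, concerns the upper tail.

\begin{theorem}\label{upper}
There are $C_1,C_2>0$, depending only on the walk, with the following property.
If $b_n\to\infty$, $\log b_n=o((\log n)^{1/2})$ and
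$x_n=a_n\big(\HH(n)-\HH([n/b_n])\big)$, then
\[
-C_1\le\liminf_{n\to\infty}\frac1{b_n}\log\P(\ol R_n\ge x_n)
\le\limsup_{n\to\infty}\frac1{b_n}\log\P(\ol R_n\ge x_n)\le -C_2 .
\]
\end{theorem}

The second, which takes up most of \cite{BCR}, concerns the lower tail. Denote
by $\kappa$ the best constant in the Gagliardo--Nirenberg inequality
$\|g\|_4\le\kappa\|\nabla g\|_2^{1/2}\|g\|_2^{1/2}$, $g\in C_c^1(\R^2)$.

\begin{theorem}\label{lower}
If $b_n\to\infty$ and $b_n=o(\log n)$, then for every $\lambda>0$
\[
\lim_{n\to\infty}\frac1{b_n}\log\P\Big(-\ol R_n>\lambda\frac{nb_n}{\log^2n}\Big)
=-(2\pi)^{-2}(\det\Gamma)^{-1/2}\kappa^{-4}\lambda .
\]
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.5]{BCR} when $b_n=o((\log n)^{1/5})$. One cannot
allow $b_n=\log n$: since $-\ol R_n\le\E R_n=O(n/\log n)$, the probability
would then vanish for large $\lambda$.
\end{remark}

The upper bounds in both theorems come from one estimate. Set
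\[
\Theta=\sqrt{\det\Gamma}\;\kappa^{-4}.
\]

\begin{theorem}\label{expo}
For every $\theta\in(-\infty,\Theta)$ we have
$\sup_n\E\exp\{-\theta\ol R_n/a_n\}<\infty$.
\end{theorem}

Theorem \ref{lower} shows that the supremum is infinite for $\theta>\Theta$.
In \cite[Theorems 2.3 and 2.4]{BCR} the estimate appears with an unspecified
positive constant in place of $\Theta$. The analogous critical exponent for
Brownian self-intersection local time was found by Bass and Chen \cite{BC}.

In \cite{BCR}, the upper bound of Theorem \ref{lower} is deduced from Chen's
moderate deviation theorem for intersections of ranges \cite{C05}. The lower
bound is obtained by passing to continuous time, smoothing the range, finding
the exponential asymptotics of the smoothed range, and showing that the
smoothing error is exponentially negligible. This scheme is also used in
\cite[Section 8.5]{C10} and, for the capacity of the range, in \cite{AP}. See
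\cite{P} for a recent treatment of the approximation step for Brownian motion.

Two arguments replace all of this. For the lower bound, we confine the walk in
such a way that long pieces of its path become independent and identically
distributed. Their expected overlap is then explicit, and a second moment bound
suffices (Section \ref{sec-lower}). For the upper bound, we control the
intersection of two ranges by the top eigenvalue of a random operator. A
gradient inequality bounds this eigenvalue by an adapted sum, to which the
Markov property applies with no loss in the constant (Section
\ref{sec-inter}). The limit theorems we quote are the local central limit
theorem, Donsker's theorem and the ergodic theorem. No earlier result on
ranges, intersection local times or large deviations is assumed.

The mean of $R_n$ was studied by Dvoretzky and Erd\H os \cite{DE} and by Le
Gall and Rosen \cite{LR}, and its fluctuations by Le Gall \cite{LG}. For
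deviations on the scale of the mean, see Liu and Vogel \cite{LV} and Popov and
Vogel \cite{PV}. For the resulting laws of the iterated logarithm, and for a
value of $C_2$ in terms of Brownian motion, we refer to \cite{BCR}.

Several ideas below are borrowed. The dyadic decomposition in Section
\ref{sec-mom} is that of \cite{LG}, and \cite{BCR} also combines it with
H\"older's inequality. Section \ref{sec-upper} follows the strategy of
\cite{BK} and \cite{BCR}, using first moments for neighboring blocks as in
\cite{PV}. The change of measure in Lemma \ref{oneblock} is that of Donsker and
Varadhan \cite{DV}, and van den Berg, Bolthausen and den Hollander \cite{BBH}
computed mean volumes from conditionally independent pieces of path. Moments
of intersections up to independent killing times were used by K\"onig and
M\"orters \cite{KM}. The gradient inequality is Zinkevich's regret bound
\cite{Z}; Rakhlin and Sridharan \cite{RS} used such bounds to prove martingale
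tail estimates.

\section{Moments of the range}\label{sec-mom}

We begin with two standard facts. Time intervals consist of integers, and $c,C$
are positive constants that may change from line to line. Put
$p_t(x)=\P(S_t=x)$ and $c_0=(2\pi\sqrt{\det\Gamma})^{-1}$.

The support of $S_2$ generates a subgroup $\LL$ of $\Z^2$ whose index
$d\in\{1,2\}$ is the period of the walk. The local central limit theorem
(\cite[P7.9]{Sp}, applied to $(S_{dk})_{k\ge0}$ on $\LL$) states that
\begin{equation}\label{lclt}
t\,p_t(x)=d\,c_0\exp\{-x\cdot\Gamma^{-1}x/2t\}+o(1)
\end{equation}
uniformly in $x\in\LL$, as $t\to\infty$ through multiples of $d$. Hence
$p_t(x)\le C/(t+1)$ for all $t$ and $x$, and as $m,n\to\infty$,
\begin{equation}\label{H}
\HH(n)\sim c_0\log n,\qquad \HH(n)-\HH(m)=(c_0+o(1))\log(n/m)+o(1).
\end{equation}

Next let $\EE(g)=\frac12\int_{\R^2}\nabla g\cdot\Gamma\nabla g$. By density and a
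linear change of variables, $\Theta$ is the largest constant such that
\begin{equation}\label{GN}
\Theta\int g^4\le 2\,\EE(g)\int g^2,\qquad g\in H^1(\R^2).
\end{equation}

The following is a weak form of \cite[Theorem 6.9]{LR}.

\begin{lemma}\label{mean}
$\E R_n=n/\HH(n)+O(a_n)$.
\end{lemma}

\begin{proof}
Let $q_k=\P(0\notin S(0,k])$. By time reversal $\E R_n=\sum_{k=0}^{n-1}q_k$.
Decomposing at the last visit to $0$ gives $\sum_{j=0}^kp_j(0)q_{k-j}=1$. Since
$q_k$ decreases, $q_k\le1/\HH(k)$. The same identity at time $2k$ now gives
\[
1\le\HH(k)q_k+\frac Ck\sum_{i<k}\frac1{\HH(i)}\le\HH(k)q_k+\frac C{\HH(k)} .
\]
Thus $|q_k-1/\HH(n)|\le C(1+\log(n/k))/\HH(n)^2$ for $\sqrt n\le k<n$. Sum over
$k$, noting that the terms with $k<\sqrt n$ contribute $O(\sqrt n)$.
\end{proof}

Under $\P^{y,y'}$ let $S,S'$ be independent copies of the walk started at
$y,y'$, and let $J_n=\#\big(S[0,n)\cap S'[0,n)\big)$. We postpone the proof of the
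next theorem to Section \ref{sec-inter}.

\begin{theorem}\label{inter}
If $0<\theta<\Theta$, then $\sup_{n,y,y'}\E^{y,y'}\exp\{\theta J_n/a_n\}<\infty$.
\end{theorem}

This bound also applies to $\#(S(I')\cap S(I''))$ for adjacent intervals
$I',I''$ of length at most $n$: condition on the step joining them and read
$I'$ backwards.

\begin{proof}[Proof of Theorem \ref{expo}]
Split $(0,n]$ into two intervals whose lengths differ by at most one, and
repeat until only singletons remain. In round $j$ at most $2^{j-1}$ intervals
$I$ are split, into halves $I',I''$ of length at most
$n_j=\lceil n/2^j\rceil$. With $\alpha_I=\#(S(I')\cap S(I''))$ we have
\[
R_n=n-\sum_j\ \sum_{I\text{ split in round }j}\alpha_I ,
\]
and the $\alpha_I$ of one round are independent.

Choose $q$ and $s$ so close to $1/2$ that $1/2<q<2q^2<s<1$ and
$\theta':=\theta q/(1-s)<\Theta$. From Theorem \ref{inter}, $\alpha_I\ge0$ and
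$e^x\le1+x+x^2e^{\max(x,0)}$, we obtain for $I$ split in round $j$
\begin{equation}\label{subg}
\E\exp\{t\,\ol\alpha_I/a_{n_j}\}\le e^{Ct^2}
\qquad\text{for all $t$ between $0$ and $\theta'$.}
\end{equation}

For large $n$ we have $a_{n_j}\le q^ja_n$ in every round. Indeed, fix
$q'\in(1/2,q)$. By (\ref{H}), $a_{\lceil k/2\rceil}\le q'a_k$ for $k\ge k_0$. So
$a_{n_j}\le(q')^ja_n$ while $n_{j-1}\ge k_0$. In the boundedly many later
rounds, $a_{n_j}\le C(q')^ja_n$ and $j>\log_2(n/k_0)$, which is enough.

Let $w_j=(1-s)s^{j-1}$, so that $\sum_j w_j\le1$. Then
$t_j=\theta a_{n_j}/(w_ja_n)$ lies between $0$ and $\theta'$. H\"older's
inequality with exponents $1/w_j$, independence and (\ref{subg}) give
\[
\log\E\exp\{-\theta\ol R_n/a_n\}\le C\sum_jw_j2^{j-1}t_j^2
\le C\sum_{j\ge1}(2q^2/s)^j<\infty.\qedhere
\]
\end{proof}

In the next two sections we compare $R_n$ with a sum of independent ranges.

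\begin{lemma}\label{blocks}
Fix $L\ge1$, and let $m=m(n)$ be integers with $\log(n/m)=o((\log n)^{1/2})$.
Partition $(0,n]$ into intervals $I_1,\dots,I_K$ with lengths $m_i\in[m,Lm]$,
and put $V=\sum_i\#S(I_i)$. Then for large $n$ and all $y>0$,
\begin{gather}
\big|\E V-\E R_n-a_n(\HH(n)-\HH(m))\big|\le Ca_n,\label{Vmean}\\
\P(|\ol V|\ge ya_n)\le e^{-K(cy-C)},\label{Vtail}
\end{gather}
where $c,C$ depend only on $L$ and the walk.
\end{lemma}

\begin{proof}
Let $\Delta=\HH(n)-\HH(m)$. By (\ref{H}), $\Delta^2=o(\HH(m))$ and
$\HH(m_i)=\HH(m)+O(1)$. Lemma \ref{mean} then gives
\[
\E V-\E R_n=\frac n{\HH(m)}-\frac n{\HH(n)}+O(a_n)
=a_n\Delta+a_n\frac{\Delta^2}{\HH(m)}+O(a_n),
\]
which proves (\ref{Vmean}). Also $Ka_{m_i}\le2La_n$ for large $n$. With
$c=\Theta/4L$, Theorem \ref{expo} gives $\E\exp\{cK|\ol R_{m_i}|/a_n\}\le e^C$. Now
(\ref{Vtail}) follows from independence and Chebyshev's inequality.
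\end{proof}

\section{Moderate deviations for $R_n-\E R_n$}\label{sec-upper}

\begin{proof}[Proof of Theorem \ref{upper}]
Fix $t>0$, put $K=[tb_n]$ and $m=[n/K]$, and partition $(0,n]$ into consecutive
intervals $I_1,\dots,I_K$ of length $m$ or $m+1$. By (\ref{H}) and
(\ref{Vmean}), for large $n$,
\begin{equation}\label{center}
|\E V-\E R_n-x_n-c_0a_n\log t|\le Ca_n .
\end{equation}
The constants in this proof do not depend on $t$ or on $\{b_n\}$.

\medskip\noindent{\sl Upper bound.}
Since $R_n\le V$, the event $\ol R_n\ge x_n$ forces
$\ol V\ge(c_0\log(1/t)-C)a_n$. For $t$ small enough, (\ref{Vtail}) bounds its
probability by $e^{-K}$. So we may take $C_2=t$.

\medskip\noindent{\sl Lower bound.}
Write $S^1$ for the first coordinate of $S$. For $I_i=(s,s']$ let
\[
F_i=\big\{|S^1_{s+k}-S^1_s-k/\sqrt m|<\sqrt m/5\text{ for }0\le k\le s'-s\big\},
\]
and let $F=\bigcap_iF_i$. The $F_i$ are independent, and by Donsker's theorem
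$\P(F_i)\ge p$ for some constant $p\in(0,1)$ and all large $n$.

Suppose $F$ occurs, and let $\sigma$ be the value of $S^1$ at the end of
$I_i$. Then $S^1<\sigma+\frac25\sqrt m$ on $I_i$, while
$S^1>\sigma+\frac35\sqrt m$ on $I_j$ for $j\ge i+2$. So only neighboring blocks
meet, and
\[
R_n=V-Z\quad\text{on }F,\qquad\text{where }Z=\sum_{i<K}\#\big(S(I_i)\cap S(I_{i+1})\big).
\]
Each term of $Z$ depends on the steps of two blocks only. By Theorem
\ref{inter}, $\E(Z\mid F)\le Cp^{-2}Ka_{m+1}\le Ca_n$. Hence there is a constant
$y$ such that $\P(Z\le ya_n\mid F)\ge1/2$ and, by (\ref{Vtail}),
$\P(|\ol V|\ge ya_n)\le p^K/4$. Using (\ref{center}), with probability at least
$p^K/4$ we have
\[
\ol R_n\ge x_n+(c_0\log t-C-2y)a_n .
\]
Take $t$ so large that the last term is positive, and set $C_1=t\log(1/p)$.
\end{proof}

\section{Moderate deviations for $\E R_n-R_n$}\label{sec-lower}

Put $b=\lambda b_n\HH(n)^2/\log^2n\sim\lambda c_0^2b_n$. Then $b\to\infty$,
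$b=o(\log n)$, and Theorem \ref{lower} is the statement that
\begin{equation}\label{goal}
\lim_{n\to\infty}b^{-1}\log\P(-\ol R_n>ba_n)=-\Theta .
\end{equation}
The upper bound is immediate from Theorem \ref{expo} and Chebyshev's
inequality.

For the lower bound, fix $\theta>\Theta$. Since (\ref{GN}) is sharp, there is
$g\ge0$ with $\int g^2=1$ and $2\EE(g)<\theta\int g^4$. By approximation in
$H^1$, we may take $g$ to be a nonnegative $C_c^\infty$ function plus a positive
multiple of $e^{-\sqrt{1+|x|^2}}$. Then $\nabla\log g$ is bounded and Lipschitz.
Replacing $g(x)$ by $sg(sx)$ multiplies both $\EE(g)$ and $\int g^4$ by $s^2$, so
we may also assume that $\EE(g)<\theta$ and $\int g^4>2$. Put $f=g^2$, and choose
$\eps>0$ so that
\begin{equation}\label{gamma}
\gamma:=1+4\eps+\tfrac12\int f^2<\int f^2 .
\end{equation}

We first estimate the cost of one piece of path. Let
$U=\{x\in\LL:|x|\le\sqrt m\}$, and let $\P^U$ be the law of the walk started
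uniformly in $U$. For $r>0$ and a positive integer $T$, define
\[
A=\Big\{\sum_{x\in S(0,Tm]}f(x/\sqrt m)>\frac{\gamma Tm}{\HH(m)},\quad
|S_{Tm}|<r\sqrt m\Big\}.
\]

\begin{lemma}\label{oneblock}
There is $r>0$ such that
\[
\liminf_{T\to\infty}\ \liminf_{m\to\infty}\ T^{-1}\log\P^U(A)\ge-\EE(g).
\]
\end{lemma}

\begin{proof}
Under $P$, let $W$ be Brownian motion with covariance $\Gamma$, started uniformly
in the unit disc. Let $\mu_m$ give mass $\HH(m)(R_k-R_{k-1})/m$ to the point
$k/m$, $k\ge1$. Then
\[
\frac{\HH(m)}m\sum_{x\in S(0,Tm]}f(x/\sqrt m)=\int_{[0,T]}f(S_{[mt]}/\sqrt m)\,\mu_m(dt).
\]
By Lemma \ref{mean} and Theorem \ref{expo}, $\mu_m[0,t]\to t$ in probability for
each $t$. So $\mu_m$ converges weakly on $[0,T]$ to Lebesgue measure, in
probability. With Donsker's theorem this gives $\liminf_m\P^U(A)\ge P(A')$,
where
\[
A'=\Big\{\int_0^Tf(W_t)\,dt>\gamma T,\quad |W_T|<r\Big\}.
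\]

Let $\widetilde P$ be the law obtained by adding the drift $\Gamma\nabla\log g$.
This nondegenerate diffusion has invariant probability density $f$, and so is
ergodic. The density of $W_0$ is at most $Cf$, hence so is that of $W_T$. We can
therefore fix $r$ with $\widetilde P(|W_T|<r)\ge1/2$ for all $T$. By Girsanov's
formula, on $[0,T]$,
\[
\log\frac{d\widetilde P}{dP}=\int_0^T\nabla\log g(W_t)\cdot d\widetilde W_t
+\frac12\int_0^T\frac{\nabla g\cdot\Gamma\nabla g}{g^2}(W_t)\,dt,
\]
where $\widetilde W$ is a $\widetilde P$-Brownian motion with covariance $\Gamma$.
The first term has variance $O(T)$. By the ergodic theorem,
$T^{-1}\log(d\widetilde P/dP)\to\EE(g)$ and
$T^{-1}\int_0^Tf(W_t)\,dt\to\int f^2>\gamma$ in $\widetilde P$-probability. Hence
$P(A')\ge e^{-T\EE(g)-o(T)}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{lower}]
Take $r$ from Lemma \ref{oneblock}, and let $m$ be the least even integer with
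$m\ge n/b$. By (\ref{lclt}) there is $c_r>0$ such that for large $n$
\begin{equation}\label{link}
p_m(y-x)\ge c_r/\#U,\qquad y\in U,\quad x\in\LL,\quad|x|<r\sqrt m .
\end{equation}
Fix $T$ so large that $(1+4\eps)T^2/(T+1)^2>1+3\eps$ and that
$c_r\P^U(A)\ge e^{-\theta T}$ for large $n$. Constants may now depend on $T$.

\medskip\noindent{\sl Independent pieces.}
Let $K=[n/((T+1)m)]-1$, so that $TK\le b$ and $K\sim b/(T+1)$. Starting at time
$0$, mark off an interval of length $m$ and then a long interval of length
$Tm$, and do this $K$ times. Together with the remainder, these intervals form
a partition of $(0,n]$ into $2K+1$ parts. Lemma \ref{blocks} applies to it with
$L=2(T+1)$.

Let $\omega_i$ be the path on the $i$th long interval, together with its
starting point. Let $\Q$ be the law under which $\omega_1,\dots,\omega_K$ are
independent, each with distribution $\P^U(\,\cdot\mid A)$. Under this
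distribution a path starts in $U$ and ends at some $x\in\LL$ with
$|x|<r\sqrt m$. Applying the Markov property and (\ref{link}) on each interval
of length $m$, we get
\begin{equation}\label{dom}
\P\big((\omega_1,\dots,\omega_K)\in\cdot\,\big)\ge\big(c_r\P^U(A)\big)^K\,\Q
\ge e^{-\theta b}\,\Q .
\end{equation}
Let $B_i$ be the set of sites visited during the $i$th long interval, and let
\[
D=\sum_{i=1}^K\#B_i-\#\bigcup_{i=1}^KB_i .
\]

\noindent{\sl The mean of $D$.}
Put $u(x)=\Q(x\in B_1)$. By independence,
\[
\E_\Q D=\sum_x\psi(u(x)),\qquad\text{where }\psi(u)=Ku-1+(1-u)^K .
\]
We compare $u$ with $v(x)=Tf(x/\sqrt m)/\HH(m)$. The definition of $A$ and a
Riemann sum approximation give
\[
\sum_xu(x)v(x)\ge\gamma T^2a_m,\qquad\sum_xv(x)^2\sim T^2a_m\int f^2 .
\]
We have $K\to\infty$, and $K\sup v\to0$ because $b=o(\log n)$. Therefore
$\psi(v)\sim K^2v^2/2$ and $\psi'(v)\sim K^2v$, uniformly in $x$. As $\psi$ is
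convex on $[0,1]$,
\[
\psi(u)\ge\psi(v)+\psi'(v)(u-v)=(1+o(1))K^2uv-(\tfrac12+o(1))K^2v^2 .
\]
Sum over $x$, and use (\ref{gamma}) and $a_m\sim a_n/b$. For large $n$,
\begin{equation}\label{first}
\E_\Q D\ge(1+4\eps-o(1))K^2T^2a_m\ge(1+3\eps)ba_n .
\end{equation}

\noindent{\sl Conclusion.}
By Theorem \ref{inter},
\[
\E_\Q\big(\#(B_1\cap B_2)\big)^2\le\P^U(A)^{-2}\sup_{y,y'}\E^{y,y'}J_{Tm+1}^2\le Ca_m^2 .
\]
Since $0\le D\le\sum_{i<j}\#(B_i\cap B_j)$, it follows that
$(\E_\Q D^2)^{1/2}\le CK^2a_m\le Cba_n$. With (\ref{first}) and the
Cauchy--Schwarz inequality, this gives
\begin{equation}\label{PZ}
\Q\big(D>(1+2\eps)ba_n\big)\ge(\eps/C)^2 .
\end{equation}
Let $V$ be as in Lemma \ref{blocks}. Then $R_n\le V-D$, so by (\ref{Vmean}),
\[
-\ol R_n\ge D-\ol V-O(a_n\log b).
\]
By (\ref{Vtail}), $\P(\ol V\ge\eps ba_n)\le e^{-cb^2}$. Combining this with
(\ref{dom}) and (\ref{PZ}), for large $n$
\[
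\P(-\ol R_n>ba_n)\ge c\,e^{-\theta b}-e^{-cb^2}.
\]
As $\theta>\Theta$ was arbitrary, (\ref{goal}) follows.
\end{proof}

\section{Exponential moments for the intersection of two ranges}\label{sec-inter}

It remains to prove Theorem \ref{inter}. From the previous sections we use only
the facts stated before Lemma \ref{mean}.

Let $N$ be a large integer; constants will not depend on it. Put $z=e^{-1/N}$,
and let $\tau$ be an integer valued time, independent of the walk, with
$\P(\tau>t)=z^t$ for $t=0,1,\dots$. Define
\[
\ell_t(x)=\#\{0\le s<t:S_s=x\},\qquad G(x)=\E\,\ell_\tau(x)=\sum_{t\ge0}z^tp_t(x).
\]
The bound $p_t\le C/(t+1)$ gives $\|p_t\|_q\le C(t+1)^{1/q-1}$, and so
\begin{equation}\label{G}
\|G\|_1\le2N,\qquad\|G\|_2^2+\|G\|_4^4\le CN,\qquad G(0)=\HH(N)+O(1).
\end{equation}
Let $\GG$ be convolution with $G$ on the real space $\ell^2(\Z^2)$. Its Fourier
multiplier is $1/(1-z\varphi)$, where $\varphi$ is the characteristic function of
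$X_1$. By symmetry $\varphi$ is real, so $\GG$ is a positive operator.

For summable $f\ge0$, regarded also as a multiplication operator, let
$M(f)=\GG^{1/2}f\,\GG^{1/2}$. The norm of this operator is
\begin{equation}\label{rho}
\rho(f)=\sup_{\|h\|_2=1}\big\langle f,(\GG^{1/2}h)^2\big\rangle=\|f^{1/2}\GG f^{1/2}\|,
\end{equation}
and its Hilbert--Schmidt norm satisfies
$\|M(f)\|_{\HS}^2=\sum_{x,y}f(x)f(y)G(x-y)^2$.

For any $f\ge0$ and $k\ge1$, ordering the $k$ times gives Kac's bound
\begin{equation}\label{kac}
\E^{x_0}\langle f,\ell_\tau\rangle^k\le k!\,\Sigma_k^{x_0}(f),\qquad
\Sigma_k^{x_0}(f):=\sum_{x_1,\dots,x_k}\prod_{i=1}^kG(x_i-x_{i-1})f(x_i).
\end{equation}
For summable $f$ we can write
$\Sigma_k^x(f)=\langle f^{1/2}G(\cdot-x),(f^{1/2}\GG f^{1/2})^{k-1}f^{1/2}\rangle$.
Hence
\begin{equation}\label{chain}
\Sigma_k^x(f)\le\langle f,G(\cdot-x)^2\rangle^{1/2}\,\|f\|_1^{1/2}\,\rho(f)^{k-1}.
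\end{equation}

The constant $\Theta$ enters through a lattice form of (\ref{GN}).

\begin{lemma}\label{sob}
Let $r>1/(2\Theta)$. For large $N$ we have $\|\GG^{1/2}h\|_4^4\le rN$ whenever
$\|h\|_2=1$.
\end{lemma}

\begin{proof}
Let $g=\GG^{1/2}h$, so that
$(2\pi)^{-2}\int_{[-\pi,\pi]^2}(1-z\varphi)|\widehat g|^2=1$. For
$0<\delta<1$ write $g=g_1+g_2$, where $\widehat g_1$ is the restriction of
$\widehat g$ to $|\xi|\le\delta$. The steps generate $\Z^2$, so $\varphi<1$ on
$[-\pi,\pi]^2\setminus\{0\}$. Thus $\|g_2\|_4\le\|g_2\|_2\le C_\delta$.

The Fourier inversion formula extends $g_1$ to a real function in $H^1(\R^2)$.
The spectrum of $g_1^2$ lies in $|\xi|\le2\delta<\pi$, so the Parseval identities on
$\Z^2$ and $\R^2$ give $\sum_xg_1(x)^4=\int g_1^4$. By (\ref{GN}) and
$4st\le(s+t)^2$,
\[
\int g_1^4\le\frac N{2\Theta}\Big(\frac1N\int g_1^2+\EE(g_1)\Big)^2
\le\frac N{2\Theta}\sup_{|\xi|\le\delta}
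\Big(\frac{1/N+\xi\cdot\Gamma\xi/2}{(1-z)+z(1-\varphi(\xi))}\Big)^2 .
\]
Since $1-z\sim1/N$ and $1-\varphi(\xi)\sim\xi\cdot\Gamma\xi/2$, the supremum tends
to $1$ as $N\to\infty$ and $\delta\to0$. Fix $\delta$ small and use the triangle
inequality in $\ell^4$.
\end{proof}

By (\ref{rho}), $\rho(\ell_\tau)$ is a supremum of additive functionals, and
(\ref{kac}) controls each one of them. The next lemma says that the supremum
has the same exponential moments. We prove it by choosing the test function
for each block of time from the earlier blocks.

\begin{lemma}\label{eigen}
If $r>1/(2\Theta)$, then
$\limsup_{N\to\infty}\E\exp\{\rho(\ell_\tau)/(rN)\}<\infty$.
\end{lemma}

\begin{proof}
Fix $\beta\in(0,1)$ with $\beta^2r>1/(2\Theta)$, and let
\[
\FF=\{f\ge0:\ \|f\|_1\le2N,\ \|f\|_2^2\le\beta^2rN\}.
\]
For large $N$, (\ref{G}) and Lemma \ref{sob} show that $\FF$ contains
$(\GG^{1/2}h)^2$ whenever $\|h\|_2=1$.

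\medskip\noindent{\sl One block.}
Let $f\in\FF$. By the Cauchy--Schwarz inequality, $\rho(f)\le\beta^2rN$ and
$\langle f,G(\cdot-x)^2\rangle\le CN$. So (\ref{kac}) and (\ref{chain}) give
$\E^x\exp\{\langle f,\ell_\tau\rangle/(\beta rN)\}\le C_*$, with $C_*$ independent
of $x$ and $f$. Fix a positive integer $T$ with $2(C_*e^T)^\beta\le e^T/2$, and put
$m=TN$. As $\P(\tau>m)=e^{-T}$,
\begin{equation}\label{linear}
\E^x\exp\Big\{\frac{\langle f,\ell_m\rangle}{\beta rN}\Big\}\le C_*e^T,
\qquad f\in\FF,\ x\in\Z^2 .
\end{equation}
Next,
\[
\|M(\ell_m)\|_{\HS}^2\le2\sum_{s=0}^{m-1}\ \sum_{t=s}^{s+m-1}G(S_t-S_s)^2 .
\]
Each inner sum has the law of $\langle G^2,\ell_m\rangle$ under $\P^0$, and
$cG^2\in\FF$ by (\ref{G}). Jensen's inequality for the average over $s$ and
(\ref{linear}) give $\E^x\exp\{c\|M(\ell_m)\|_{\HS}^2/(TN^2)\}\le C_*e^T$. By
Jensen's inequality again, there is $\delta>0$, independent of $N$, such that
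\begin{equation}\label{quad}
\E^x\exp\Big\{\frac{\delta\,\|M(\ell_m)\|_{\HS}^2}{2(1-\beta)rN^2}\Big\}\le2 .
\end{equation}

\noindent{\sl A pathwise inequality.}
We work in the Hilbert space of Hilbert--Schmidt operators on $\ell^2(\Z^2)$.
For $v$ in this space put $f_v(x)=\langle v,M(1_{\{x\}})\rangle_{\HS}$. Then
$\langle v,M(\nu)\rangle_{\HS}=\langle f_v,\nu\rangle$ for finitely supported
$\nu\ge0$. The set $\KK=\{v:f_v\in\FF\}$ is convex, contains $0$, and is closed by
Fatou's lemma. It also contains $u=h\otimes h$ for each unit vector $h$, because
$f_u=(\GG^{1/2}h)^2$.

Let $\nu_j=\ell_{jm}-\ell_{(j-1)m}$, $M_j=M(\nu_j)$ and $\eta=\delta/N$. Put $v_1=0$,
and let $v_{j+1}$ be the point of $\KK$ nearest to $v_j+\eta M_j$. Projection
onto $\KK$ does not increase the distance to $u=h\otimes h$, so
\[
\|v_{j+1}-u\|_{\HS}^2\le\|v_j-u\|_{\HS}^2+2\eta\langle v_j-u,M_j\rangle_{\HS}
+\eta^2\|M_j\|_{\HS}^2 .
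\]
Sum over $j\le K$, use $\|v_1-u\|_{\HS}=1$, and take the supremum over $h$. This
yields, for every $K\ge1$,
\begin{equation}\label{regret}
\rho(\ell_{Km})\le\frac N{2\delta}+\sum_{j=1}^KY_j,\qquad
Y_j=\langle f_{v_j},\nu_j\rangle+\frac\delta{2N}\|M_j\|_{\HS}^2 .
\end{equation}

\noindent{\sl Conclusion.}
The function $f_{v_j}$ lies in $\FF$ and is determined by the path before time
$(j-1)m$. The Markov property, H\"older's inequality, (\ref{linear}) and
(\ref{quad}) give
\[
\E\big(e^{Y_j/(rN)}\mid S_0,\dots,S_{(j-1)m}\big)\le(C_*e^T)^\beta\,2^{1-\beta}\le e^T/2 .
\]
By (\ref{regret}), $\E e^{\rho(\ell_{Km})/(rN)}\le C(e^T/2)^K$. Since
$\rho(\ell_t)$ is nondecreasing in $t$,
\[
\E e^{\rho(\ell_\tau)/(rN)}\le C\sum_{K\ge1}\P\big(\tau>(K-1)m\big)(e^T/2)^K=Ce^T.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{inter}]
We bound the factorial moments of $J_n$. Let $k\ge1$, and let $\sum'$ denote a
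sum over $k$-tuples of distinct sites. By the Cauchy--Schwarz inequality and
translation invariance,
\[
k!\,\E^{y,y'}\binom{J_n}k\le{\sum}'\,\P\big(x_1,\dots,x_k\in S[0,n)\big)^2 .
\]
The hitting time $\sigma_x=\inf\{t\ge0:S_t=x\}$ satisfies
$\E z^{\sigma_x}=G(x)/G(0)$. Splitting according to the order $\pi$ in which the
sites are first hit, the strong Markov property gives
\[
\P\big(x_1,\dots,x_k\in S[0,n)\big)\le e^{n/N}\,\E z^{\max_i\sigma_{x_i}}
\le\frac{e^{n/N}}{G(0)^k}\sum_\pi\prod_{i=1}^kG(x_{\pi(i)}-x_{\pi(i-1)}),
\]
where $x_{\pi(0)}=0$. For distinct sites, the sum over $\pi$ equals
$\E\prod_i\ell_\tau(x_i)$. Use this identity for one of the two factors in the
square, and then drop the restriction to distinct sites. Each $\pi$ in the
other factor contributes the same amount, so
\begin{equation}\label{fact}
\E^{y,y'}\binom{J_n}k\le\frac{e^{2n/N}}{G(0)^{2k}}\,\E\,\Sigma_k^0(\ell_\tau).
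\end{equation}

By (\ref{chain}), $\Sigma_k^0(\ell_\tau)\le\Lambda\,\rho(\ell_\tau)^{k-1}$, where
$\Lambda=\langle1+G^2,\ell_\tau\rangle$. By (\ref{G}),
\[
\|G*(1+G^2)\|_\infty\le\|G\|_1+\|G\|_2\|G\|_4^2\le CN,
\]
so (\ref{kac}) shows that each moment of $\Lambda/N$ is bounded in $N$. Fix
$r>1/(2\Theta)$ with $2r\theta<1$. H\"older's inequality and Lemma \ref{eigen},
applied with a slightly smaller $r$, give
$\E[\Lambda e^{\rho(\ell_\tau)/(rN)}]\le CN$ for large $N$. Therefore, with $C$
independent of $k$,
\[
\E\,\Sigma_k^0(\ell_\tau)\le C\,(k-1)!\,(rN)^k .
\]

For $k\le\log^3n$ take $N=\lceil2n/k\rceil$. By (\ref{H}) and (\ref{G}),
$Nk/G(0)^2\sim2a_n$ uniformly in these $k$. Since $e^k(k-1)!\le ek^k$,
(\ref{fact}) gives
\[
\E^{y,y'}\binom{J_n}k\le C\big((2r+o(1))\,a_n\big)^k,\qquad 1\le k\le\log^3n .
\]
Finally, let $s=e^{\theta/a_n}-1\sim\theta/a_n$ and expand
\[
\E^{y,y'}e^{\theta J_n/a_n}=\sum_{k\ge0}s^k\,\E^{y,y'}\binom{J_n}k .
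\]
For large $n$, the terms with $k\le\log^3n$ are dominated by a fixed convergent
geometric series, because $2r\theta<1$. Each later term is at most
$(ens/k)^k\le2^{-k}$, because $J_n\le n$ and $ns=O(\log^2n)$. The finitely many
remaining $n$ are covered by $J_n\le n$.
\end{proof}

\end{document}
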